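\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Affine Sobolev inequalities with variable coefficients and their compactness properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
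\maketitle

\begin{abstract}
This paper concerns the inequality
\[
\Big(\int_{\R^N}|u|^q\det D^2\varphi\dd x\Big)^{2/q}\le C\int_{\R^N}(\cof D^2\varphi)\nabla u\cdot\nabla u\dd x,\qquad q>2,
\]
where $\varphi$ is an arbitrary smooth superlinear function with positive definite Hessian. We show that it holds if and only if the sections of $\varphi$ of height $h$ have Monge--Amp\`ere measure at least $ch^{q/(q-2)}$. No doubling condition is assumed. For $N\ge3$, the affine $L^2$ Sobolev inequality and its compactness properties, which correspond to quadratic $\varphi$, remain valid uniformly over all convex $\varphi$ with $\det D^2\varphi\ge1$. For $N=2$ the same is true of Moser's inequality, with the sharp exponent $4\pi$.
\end{abstract}

\section{Introduction}
For $p=2$ and $N\ge3$, the affine Sobolev inequality of Lutwak, Yang and Zhang \cite{LYZ,Zhang} can be written as
\begin{equation}\label{eq:E2}
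E_2(u)\eqdef\min_{T\in SL(N)}\|\nabla(u\circ T)\|_2^2\ge c\|u\|_{2^*}^2,\qquad 2^*=\frac{2N}{N-2}.
\end{equation}
Schindler and Tintarev \cite{ST} used this representation to show that a bound on $E_2$, although it does not control the gradient norm, yields subcritical compactness and a profile decomposition. Thus the theorems of Sobolev and Rellich hold uniformly for the forms $\int Q\nabla u\cdot\nabla u$ with a \emph{constant} positive matrix $Q$ of determinant one.

We ask whether $Q$ may depend on the point. Some differential constraint is needed, since otherwise one can make $Q$ small in the direction of $\nabla u$. The classical affine invariant choice is the cofactor matrix $Q=\cof D^2\varphi$ of a convex function, which gives the linearized Monge--Amp\`ere operator of Caffarelli and Guti\'errez \cite{CG}. Accordingly, we set
\begin{equation}\label{eq:energy}
\E_\varphi(u)\eqdef\int(\cof D^2\varphi)\nabla u\cdot\nabla u\dd x,\qquad \mathrm{d}\mu\eqdef\det D^2\varphi\dd x .
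\end{equation}

Sobolev inequalities for $\E_\varphi$ were first obtained by Tian and Wang \cite{TW}. They derived them from the Harnack inequality of \cite{CG}, under structural conditions on $\mu$ that cover the case $\lambda\le\det D^2\varphi\le\Lambda$. Le \cite{Le} treated the planar case, and Maldonado \cite{Mal} treated measures $\mu$ that are doubling on the sections of $\varphi$. For $N=2$, L.~Wang \cite{Wang} proved an inequality of Moser--Trudinger type with a loss in the exponent, assuming two-sided bounds on the determinant and regular boundary data. Related nonlinear estimates for nondegenerate $\varphi$ are due to Jin, Tu and Xiong \cite{JTX}.

Our main result, Theorem~\ref{thm:main}, determines when the Sobolev inequality holds, with no structural condition on $\mu$. For every $q>2$,
\begin{equation}\label{eq:intro}
\inf_{u}\frac{\E_\varphi(u)}{\|u\|_{L^q(\mu)}^2}\ \asymp\ \inf_{S}\frac{\mu(S)^{1-2/q}}{h(S)},
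\end{equation}
where $S$ runs over the sections of $\varphi$, $h(S)$ is the height of $S$, and the implied constants depend only on $N$ and $q$. There is a similar equivalence between Sobolev inequalities and volume growth on manifolds of nonnegative Ricci curvature \cite{SC}, where volume doubling is available. The sections of a general convex function have neither the doubling nor the engulfing property, and we use no covering argument to prove \eqref{eq:intro}. Instead we compare $\varphi$ with two convex envelopes, one below it and one above it. The comparison is modeled on the inequalities of Aubin \cite{Aubin} and Ding \cite{Ding} for energy functionals in K\"ahler geometry.

It follows that \eqref{eq:E2} remains true, with another constant, for the functional
\begin{equation}\label{eq:Estar}
E_*(u)\eqdef\inf\{\E_\varphi(u):\ \varphi\text{ convex},\ \det D^2\varphi\ge1\}.
\end{equation}
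One has $E_*\le E_2$, while $E_2$ is unbounded on $\{E_*\le1\}$. We prove that this larger set is still relatively compact in $L^p(\Omega)$ for $p<2^*$ and $|\Omega|<\infty$, and that the critical embedding is cocompact relative to the affine group. In the plane, Moser's inequality holds for $E_*$ with the exponent $4\pi$. This extends the two-dimensional affine Moser--Trudinger inequality of \cite{CLYZ}.

Section~2 collects the basic properties of $\E_\varphi$. In Section~3 we prove \eqref{eq:intro} and show that cofactor matrices cannot be replaced by general divergence-free ones. Section~4 deals with compactness and Section~5 with the planar case. Section~6 contains some questions, and the Appendix states the classical results that we use.

\section{Elementary properties of the energy}
\subsection{Potentials and sections}
Throughout, $N\ge2$, $|F|$ is the Lebesgue measure of $F$, and $\|\cdot\|_p$ refers to Lebesgue measure. The Lipschitz functions on $\R^N$ with compact support form the class $\Lip$. Positive constants $c,C$ depend only on $N$ unless we say otherwise.

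\begin{definition}
A potential is a function $\varphi\in C^\infty(\R^N)$ such that $D^2\varphi>0$ and $\varphi(x)/|x|\to\infty$ as $|x|\to\infty$. It is admissible if $\det D^2\varphi\ge1$. A section of $\varphi$ is a nonempty set $S=\{\varphi<\ell\}$ with $\ell$ affine, and its height is $h(S)\eqdef\max(\ell-\varphi)$.
\end{definition}

Sections are bounded and convex. We write
\[
Q=\cof D^2\varphi=\det(D^2\varphi)(D^2\varphi)^{-1},\qquad Lv=\tr\big((D^2\varphi)^{-1}D^2v\big),
\]
and abbreviate $\E_\varphi$ to $\E$. The rows of $Q$ are divergence-free, so
\begin{equation}\label{eq:parts}
\int Q\nabla v\cdot\nabla u\dd x=-\int u\,Lv\dd\mu
\end{equation}
for smooth $v$ and $u\in\Lip$. Note also that $L\varphi=N$.

\begin{lemma}\label{lem:sections}
Every section satisfies $h(S)^N\le C|S|\mu(S)$. If $\varphi$ is admissible, then $|S|\le Ch(S)^{N/2}$.
\end{lemma}
\begin{proof}
The first inequality is \eqref{eq:ABP} applied to $\ell-\varphi$ on $S$. For the second, John's lemma allows us to assume, after a unimodular affine change of variables, that $S\supset B_r(0)$ with $|S|\le Cr^N$. Since $\Delta\varphi\ge N$, the function $\varphi-\ell-|x|^2/2$ is subharmonic. Hence $-h(S)\le(\varphi-\ell)(0)\le-r^2/2$.
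\end{proof}

\subsection{Affine invariance and gluing}
For $T\in GL(N)$ and $y\in\R^N$ let
\begin{equation}\label{eq:group}
gu(x)\eqdef|\det T|^{\frac{N-2}{2N}}u(Tx+y),\qquad \varphi^g(x)\eqdef|\det T|^{-\frac2N}\varphi(Tx+y).
\end{equation}
Then $\det D^2\varphi^g(x)=\det D^2\varphi(Tx+y)$ and $\E_{\varphi^g}(gu)=\E_\varphi(u)$. We take the infimum in \eqref{eq:Estar} over admissible potentials, so $E_*(gu)=E_*(u)$. Restricting it to quadratic potentials of determinant one gives $E_2$. Thus $E_*\le E_2$.

Fix a smooth even convex function $\rho$ on $\R$ with $\rho(s)=|s|$ for $|s|\ge1$, and consider the regularized maximum
\[
\varphi_1\vee\varphi_2\eqdef\tfrac12\big(\varphi_1+\varphi_2+\rho(\varphi_1-\varphi_2)\big).
\]
At each point its Hessian dominates a convex combination of $D^2\varphi_1$ and $D^2\varphi_2$. Since $\det^{1/N}$ is concave on positive matrices, this operation preserves admissibility.

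\begin{remark}
Let $u_1,u_2\in C_0^\infty(\R^N)$ be supported in $\{x_1<0\}$ and $\{x_1>0\}$. The potentials $(\varphi_1-Mx_1)\vee(\varphi_2+Mx_1)$ with large $M$ show that $E_*(u_1+u_2)=E_*(u_1)+E_*(u_2)$. If $u_2=gu_1\ne0$ and the eccentricity of $T$ tends to infinity, this sum stays constant while $E_2(u_1+u_2)\to\infty$. In other words, $E_*$ allows each part of a function its own affine frame.
\end{remark}

The next lemma shows that the integral inequalities proved below for admissible potentials also hold for potentials defined on a convex domain, whatever their boundary behavior.

\begin{lemma}\label{lem:extension}
Let $\Omega$ be open and convex, let $\varphi\in C^2(\Omega)$ be convex with $\det D^2\varphi\ge1$, and let $K\subset\Omega$ be compact. Then $\varphi$ is a limit in $C^2(K)$ of admissible potentials.
\end{lemma}
\begin{proof}
We may take $K$ convex. Choose an open set with $K\subset\Omega'\Subset\Omega$. Mollification preserves the bound on the determinant, so we may assume that $\varphi$ is smooth near $\overline{\Omega'}$. There are finitely many affine functions $\ell_i$, negative on $K$, whose maximum is positive on $\partial\Omega'$. For large $M$, the admissible potential $\vartheta=|x|^2/2+\log\sum_ie^{M\ell_i}$ satisfies $\vartheta<\varphi-1$ on $K$ and $\vartheta>\varphi+1$ on $\partial\Omega'$. Take $\varphi\vee\vartheta$ in $\Omega'$ and $\vartheta$ outside.
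\end{proof}

\subsection{Monotonicity}
For a convex function $a:\R^N\to\R$, let $\mu_a$ be its Monge--Amp\`ere measure (see the Appendix). In particular $\mu_\varphi=\mu$. The following facts are standard.

\begin{lemma}\label{lem:mono}
Let $a,b:\R^N\to\R$ be convex and equal outside a bounded set. Then
\begin{equation}\label{eq:mono}
\int(a-b)\dd(\mu_b-\mu_a)\ge0 .
\end{equation}
Moreover, $s\mapsto\int(a-b)\dd\mu_{(1-s)a+sb}$ is a nondecreasing polynomial of degree at most $N$ on $[0,1]$.
\end{lemma}
\begin{proof}
For smooth $a,b$ the function in question is clearly a polynomial of degree at most $N$. Also,
\[
\det D^2b-\det D^2a=\dv\big(\bar Q\nabla(b-a)\big),\qquad \bar Q=\int_0^1\cof D^2\big((1-s)a+sb\big)\dd s\ge0,
\]
and \eqref{eq:mono} follows on integrating by parts. Both assertions extend to general $a,b$ by mollification and weak continuity of the Monge--Amp\`ere measure. The polynomial is nondecreasing by \eqref{eq:mono} applied to two points of the segment joining $a$ and $b$.
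\end{proof}

\section{Sobolev inequalities for arbitrary potentials}
\subsection{The torsion problem}
The central step is to show that a set with large torsional rigidity gives rise to a section of large height and comparable measure.

\begin{theorem}\label{thm:torsion}
Let $\varphi$ be any potential and $U$ a nonempty bounded open set with smooth boundary. Let $v$ solve $-Lv=1$ in $U$, $v=0$ on $\partial U$. Then there is a section $S$ such that
\begin{equation}\label{eq:torsion}
\mu(S)\le e\,\mu(U)\qquad\text{and}\qquad\int_Uv\dd\mu\le4e^2N^2\,h(S)\,\mu(U).
\end{equation}
\end{theorem}
\begin{proof}
The function $v$ is positive in $U$. Extend it by zero.

\emph{Step 1: the lower envelope.} Let $\psi$ be the supremum of the affine functions lying below $\varphi-v$. It is convex, and $\varphi-\max v\le\psi\le\varphi-v$. The open set
\[
W\eqdef\{\psi<\varphi\}
\]
contains $U$. To see that $W$ is bounded, let $\ell_z$ be the affine function tangent to $\varphi$ at a distant point $z$, and let $\omega=\nabla\varphi(z)/|\nabla\varphi(z)|$. Then
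\[
\ell_z(x)=\ell_z(x+\omega)-|\nabla\varphi(z)|\le\varphi(x+\omega)-|\nabla\varphi(z)| .
\]
By superlinearity this tends to $-\infty$ as $|z|\to\infty$, uniformly for $x\in U$. So for large $|z|$ we have $\ell_z\le\varphi-v$ everywhere, and $z\notin W$.

Let $x\in W$ and $y\in\partial\psi(x)$. The function $x'\mapsto\varphi(x')-v(x')-y\cdot x'$ attains its minimum over $\R^N$. At a minimum point, $\psi(x')=(\varphi-v)(x')$ and $y\in\partial\psi(x')$. Unless $y$ lies in the null set of slopes that support $\psi$ at two different points, we get $x'=x$. In that case $v(x)=\varphi(x)-\psi(x)>0$, so that $x\in U$, $y=\nabla(\varphi-v)(x)$ and $D^2(\varphi-v)(x)\ge0$. Since $L(\varphi-v)=N+1$, the arithmetic-geometric mean inequality gives
\[
0\le\det D^2(\varphi-v)(x)\le(1+1/N)^N\det D^2\varphi(x)\le e\det D^2\varphi(x).
\]
By the area formula,
\begin{equation}\label{eq:mupsi}
\mu_\psi(F)\le e\,\mu(F\cap U)\qquad\text{for all Borel sets }F\subset W.
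\end{equation}
If $z\in W$, then $\psi-\ell_z$ is negative at $z$ and nonnegative outside $W$, so it attains its minimum in $W$. Thus $\nabla\varphi(W)\subset\partial\psi(W)$, and
\begin{equation}\label{eq:muW}
\mu(W)\le\mu_\psi(W)\le e\,\mu(U).
\end{equation}

\emph{Step 2: the upper envelope.} Let $\chi$ be the supremum of the affine functions that lie below $\varphi$ on $\R^N\setminus W$. Since $W$ is bounded, $\chi$ is a finite convex function. We have $\chi\ge\varphi$, with equality outside $W$.

Given $y\in\R^N$, the function $\varphi(z)-y\cdot z$ attains its minimum over the closed set $\R^N\setminus W$, and $y\in\partial\chi(z)$ at a minimum point $z$. Every slope in $\partial\chi(W)$ therefore supports $\chi$ at two different points, and
\begin{equation}\label{eq:muchi}
\mu_\chi(W)=0.
\end{equation}

Let $h=\max(\chi-\varphi)$, and let $\ell$ support $\chi$ at a point where this maximum is attained. Then $\max(\ell-\varphi)=h$, and $\ell\le\chi=\varphi$ outside $W$. Hence, if $h>0$, the set $S=\{\varphi<\ell\}$ is a section of height $h$ contained in $W$. By \eqref{eq:muW} it satisfies $\mu(S)\le e\,\mu(U)$.

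\emph{Step 3: a lower bound for $h$.} Let $w=\chi-\psi$. Then $w\ge v$, and $w=0$ outside $W$. For $s\in[0,1]$ set
\[
\psi_s=\chi-sw,\qquad p(s)=\int w\dd\mu_{\psi_s},\qquad X=\int w\dd\mu .
\]
By Lemma~\ref{lem:mono}, $p$ is a nondecreasing polynomial of degree at most $N$. By \eqref{eq:muchi} and \eqref{eq:mupsi}, $p(0)=0$ and $p(1)\le eX$. Markov's inequality, applied to $p-p(1)/2$, gives $p'\le N^2p(1)$ on $[0,1]$. Therefore
\[
p(s)\le eN^2sX .
\]
Now apply \eqref{eq:mono} to $\varphi$ and $\psi_s$. Since $\varphi-\psi_s=sw-(\chi-\varphi)$ and $0\le\chi-\varphi\le h\mathbf 1_W$, we obtain
\[
0\le\int(\varphi-\psi_s)\dd(\mu_{\psi_s}-\mu)\le s\,p(s)-sX+h\mu(W)\le(eN^2s-1)sX+h\mu(W).
\]
The choice $s=(2eN^2)^{-1}$ yields
\[
0<\int_Uv\dd\mu\le X\le4eN^2h\,\mu(W)\le4e^2N^2h\,\mu(U).
\]
In particular $h>0$, and the section found in Step 2 satisfies \eqref{eq:torsion}.
\end{proof}

\subsection{A necessary and sufficient condition}
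For $m>0$ let $H(m)\eqdef\sup\{h(S):\mu(S)\le m\}$, which may be infinite. We use the truncations
\[
u^{(t)}\eqdef\min\{(|u|-t)_+,t\},\qquad\text{for which}\quad\sum_{k\in\Z}\E\big(u^{(2^k)}\big)\le\E(u),
\]
in the usual way (see \cite{BCLS}).

\begin{corollary}[Faber--Krahn inequality]\label{cor:FK}
Let $\varphi$ be any potential, $u\in\Lip\setminus\{0\}$ and $m=\mu(\{u\ne0\})$. Then
\begin{equation}\label{eq:FK}
\|u\|_{L^1(\mu)}^2\le CmH(em)\,\E(u),\qquad\|u\|_{L^2(\mu)}^2\le CH(em)\,\E(u).
\end{equation}
\end{corollary}
\begin{proof}
For small $\varepsilon>0$ choose a smooth open set with $\{|u|\ge\varepsilon\}\subset U\subset\{u\neq0\}$, and let $v$ be as in Theorem~\ref{thm:torsion}. Since $\E(v)=\int v\dd\mu$, identity \eqref{eq:parts} and the Cauchy--Schwarz inequality give
\[
\Big(\int(|u|-\varepsilon)_+\dd\mu\Big)^2\le\E(u)\int v\dd\mu\le CmH(em)\,\E(u).
\]
Letting $\varepsilon\to0$ proves the first inequality. With $m_k=\mu(\{|u|>2^k\})$, it implies
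\begin{equation}\label{eq:levels}
4^km_{k+1}^2\le Cm_kH(em_k)\,\E\big(u^{(2^k)}\big)
\end{equation}
whenever $m_k>0$. Thus $a_k=4^km_k$ satisfies $a_{k+1}^2\le CH(em)\,a_k\,\E(u^{(2^k)})$. Take square roots, sum over $k$ and use the Cauchy--Schwarz inequality. This gives $\sum_ka_k\le CH(em)\E(u)$, and the finite sum $\sum_k a_k$ is comparable to $\|u\|_{L^2(\mu)}^2$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\varphi$ be any potential, let $2<q<\infty$, and set
\[
\sigma_q\eqdef\inf_{u\in C_0^\infty(\R^N)\setminus\{0\}}\frac{\E_\varphi(u)}{\|u\|_{L^q(\mu)}^2},\qquad
\kappa_q\eqdef\inf_{S}\frac{\mu(S)^{1-2/q}}{h(S)},
\]
where $S$ runs over all sections of $\varphi$. Then $c\kappa_q\le\sigma_q\le C\kappa_q$, with $c$ and $C$ depending only on $N$ and $q$.
\end{theorem}
\begin{proof}
Let $\beta=1-2/q$. For the lower bound we may assume $\kappa_q>0$. Then $H(m)\le m^\beta/\kappa_q$. With $m_k$ as above, let $a_k=2^{qk}m_k$. The sum $A=\sum_ka_k$ is comparable to $\|u\|_{L^q(\mu)}^q$. Since $q(1+\beta)=2q-2$, inequality \eqref{eq:levels} gives
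\[
\kappa_q\,a_{k+1}^2\le Ca_k^{1+\beta}\,\E\big(u^{(2^k)}\big)\le CA^\beta a_k\,\E\big(u^{(2^k)}\big).
\]
Summing the square roots as before, we get $\kappa_qA^2\le CA^{1+\beta}\E(u)$. This is $\kappa_qA^{2/q}\le C\E(u)$, as required.

The upper bound follows by an iteration familiar from Riemannian geometry \cite{Carron}. Assume $\sigma_q>0$, and note that the Sobolev inequality extends to $\Lip$ by mollification. Let $D=\varphi-\ell_z$, where $\ell_z$ is tangent to $\varphi$ at $z$. Every section has the form $\{D<t\}$, with $t$ its height. Put $m(t)=\mu(\{D<t\})$. The function $u=(t-D)_+$ has $\E(u)=N\int u\dd\mu\le Nt\,m(t)$, so
\[
\sigma_q(t/2)^2m(t/2)^{2/q}\le Nt\,m(t).
\]
In terms of $r(t)=m(t)(\sigma_qt)^{-1/\beta}$ this reads $r(t)\ge c\,r(t/2)^{2/q}$. As $t\to0$, $m(t)$ is asymptotic to a positive multiple of $t^{N/2}$. Hence $r(2^{-k}t)^{(2/q)^k}\to1$ as $k\to\infty$, and iteration gives $r(t)\ge c^{1/\beta}$. Therefore $\kappa_q\ge c\sigma_q$.
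\end{proof}

\subsection{The affine Sobolev inequality}
\begin{corollary}\label{cor:Sob}
Let $N\ge3$. For every potential, $\sigma_{2^*}$ is comparable to $\inf(\det D^2\varphi)^{1/N}$, with constants depending only on $N$. If $\Omega$ is open and convex, and $\varphi\in C^2(\Omega)$ is convex with $\det D^2\varphi\ge1$, then
\begin{equation}\label{eq:Sob}
\|u\|_{2^*}^2\le\|u\|_{L^{2^*}(\mu)}^2\le C\,\E_\varphi(u),\qquad u\in C_0^\infty(\Omega).
\end{equation}
In particular, $\|u\|_{2^*}^2\le CE_*(u)$.
\end{corollary}
\begin{proof}
Here $1-2/2^*=2/N$. Let $\lambda=\inf\det D^2\varphi$. By Lemma~\ref{lem:sections}, $\lambda h(S)^N\le C\mu(S)^2$, so $\kappa_{2^*}\ge c\lambda^{1/N}$. For sections shrinking to a point $z$,
\[
\mu(S)^{2/N}/h(S)\to2|B_1|^{2/N}(\det D^2\varphi(z))^{1/N},
\]
so $\kappa_{2^*}\le C\lambda^{1/N}$. Apply Theorem~\ref{thm:main} and Lemma~\ref{lem:extension}.
\end{proof}

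\subsection{Divergence-free matrices}
Cofactor matrices are divergence-free positive tensors in the sense of Serre \cite{Serre}, and that class is also affine invariant. However, \eqref{eq:Sob} does not extend to it.

\begin{proposition}
Let $N\ge3$ and $q>\frac{2N}{N-1}$. Then
\[
\inf\ \|u\|_q^{-2}\int B\nabla u\cdot\nabla u\dd x=0,
\]
where the infimum is over nonzero $u\in C_0^\infty((0,1)^N)$ and smooth positive symmetric matrix fields $B$ on $\R^N$ with $\dv B=0$ and $\det B=1$.
\end{proposition}
\begin{proof}
Let $s=x_3-(x_1^2-x_2^2)/2$. The vector fields $Y_1=e_1+x_1e_3$ and $Y_2=e_2-x_2e_3$ are divergence-free and tangent to the level sets of $s$. Consider
\[
B=b_1(s)Y_1\otimes Y_1+b_2(s)Y_2\otimes Y_2+b(s)e_3\otimes e_3+\sum_{i\ge4}e_i\otimes e_i .
\]
Then $\dv B=(b_1-b_2+b')e_3$ and $\det B=b_1b_2b$. Both constraints hold if
\[
b=\big((1-s^2)^2+\delta^2\big)^{1/2},\qquad b_{1,2}=\tfrac12\Big(\sqrt{b'^2+4/b}\mp b'\Big),
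\]
and $\int_{-1}^1(b_1+b_2)\dd s\le C$ uniformly in $\delta>0$.

Let $R>1$. A logarithmic cutoff gives $f\in C_0^\infty(-1,1)$ with $0\le f\le1$, $f=1$ on $[-\frac12,\frac12]$ and $\int(1-s^2)f'^2\le R^{-2}$. Take $\delta$ so small that $\int bf'^2\le2R^{-2}$. Let $u=f(s)\zeta(x'/R)$, where $x'$ consists of the coordinates other than $x_3$ and $\zeta$ is a fixed cutoff equal to $1$ near the origin. Then $\int B\nabla u\cdot\nabla u\le CR^{N-3}$ and $|\{u=1\}|\ge cR^{N-1}$. The support of $u$ lies in a box $T(0,1)^N+y$ with $\det T=CR^{N+1}$.

Replace $u$ by $u(Tx+y)$ and $B$ by $(\det T)^{2/N}T^{-1}B(Tx+y)T^{-\top}$. This preserves the constraints. The energy becomes at most $CR^{-2(N-1)/N}$, while $\|u\|_q^2\ge cR^{-4/q}$. Let $R\to\infty$.
\end{proof}

\section{Compactness and concentration}
In this section $N\ge3$ and all potentials are admissible. We first show that a function of bounded energy cannot be spread thinly over many sections. The localization of the maximum principle used here is similar to that in \cite{Blocki}.

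\begin{lemma}\label{lem:conc}
There is a constant $C_0=C_0(N)$ with the following property. Let $u\in C_0^\infty(\R^N)$, $\E_\varphi(u)\le1$, $t>0$, and let $F\subset\{|u|>2t\}$ be a Borel set. Then some section $S$ of height $C_0t^{-4/(N-2)}$ satisfies
\begin{equation}\label{eq:conc}
t^{2^*}|F|\le C\big(t^{2^*}|F\cap S|\big)^{1/N}\,\E_\varphi\big(u^{(t)}\big).
\end{equation}
\end{lemma}
\begin{proof}
We may assume $|F|>0$. Choose a smooth open set with $\{|u|\ge t\}\subset U\subset\{|u|>t/2\}$. By \eqref{eq:Sob}, $\mu(U)\le Ct^{-2^*}$. Let $v\in W^{2,N}(U)$ solve $-\dv(Q\nabla v)=\mathbf 1_F$ with zero boundary values, and let $M=v(z)$ be its maximum. Put $D=\varphi-\ell_z$, $h=C_0t^{-4/(N-2)}$ and $S=\{D<h\}$.

The function $v-MD/h$ equals $M$ at $z$ and is nonpositive on $\partial(U\cap S)$. It satisfies
\[
-L(v-MD/h)=\mathbf 1_F/\det D^2\varphi+NM/h .
\]
By \eqref{eq:ABP}, Lemma~\ref{lem:sections} and admissibility,
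\[
M\le Ch^{1/2}|F\cap S|^{1/N}+Ch^{-1/2}\mu(U)^{1/N}M .
\]
The last term is at most $CC_0^{-1/2}M$ and is absorbed if $C_0$ is large. So $M\le Ct^{-2/(N-2)}|F\cap S|^{1/N}$. Since $\E(v)=\int_Fv\dd x\le M|F|$, we also have
\[
t|F|=\int Q\nabla v\cdot\nabla u^{(t)}\dd x\le\big(M|F|\,\E(u^{(t)})\big)^{1/2}.
\]
Thus $t^2|F|\le M\E(u^{(t)})$. Multiplying by $t^{4/(N-2)}$ gives \eqref{eq:conc}.
\end{proof}

\begin{lemma}\label{lem:local}
Let $u_k\in C_0^\infty(\R^N)$ and $\E_{\varphi_k}(u_k)\le1$. Let $S_k$ be sections of $\varphi_k$ of bounded height, with $\inf_k|S_k\cap B_R(0)|>0$ for some $R$. Then, along a subsequence, there is a bounded open convex set $S$ such that $|S_k\triangle S|\to0$ and $(u_k)$ converges in $L^1(S)$.
\end{lemma}
\begin{proof}
Each convex set $S_k\cap B_R(0)$ contains a ball of a fixed radius, and $|S_k|$ is bounded by Lemma~\ref{lem:sections}. So the $S_k$ lie in a fixed ball. By Blaschke's selection theorem we may assume that their closures converge to a convex body, whose interior we call $S$.

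Write $S_k=\{\varphi_k<\ell_k\}$ and let $0\le\zeta\in C_0^\infty(S)$. For large $k$,
\[
\int\zeta\Delta\varphi_k\dd x=\int(\varphi_k-\ell_k)\Delta\zeta\dd x\le h(S_k)\|\Delta\zeta\|_1 .
\]
By admissibility, $|\nabla u_k|^2\le\Delta\varphi_k\,(\cof D^2\varphi_k)\nabla u_k\cdot\nabla u_k$. The Cauchy--Schwarz inequality now shows that $(\nabla u_k)$ is bounded in $L^1_{\rm loc}(S)$. As $(u_k)$ is bounded in $L^{2^*}$, Rellich's theorem gives a subsequence convergent in $L^1_{\rm loc}(S)$, and hence in $L^1(S)$.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\Omega\subset\R^N$ be an open set of finite measure and let $1\le p<2^*$. Then $\{u\in C_0^\infty(\Omega):E_*(u)\le1\}$ is relatively compact in $L^p(\Omega)$.
\end{theorem}
\begin{proof}
Take a sequence in this set. After dividing it by $2$, we may assume that $\E_{\varphi_k}(u_k)\le1$ for some $\varphi_k$. Fix $\eta>0$. By Lemma~\ref{lem:conc} with $t=\eta/2$, there are $h,\delta>0$, depending only on $\eta$ and $N$, with the following property: every Borel set $F\subset\{|u_k|>\eta\}$ with $|F|>\eta$ meets some section of $\varphi_k$ of height $h$ in measure at least $\delta$.

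Remove such sections one at a time. After at most $|\Omega|/\delta$ steps we have sections $S_k^1,\dots,S_k^J$ such that
\[
|S_k^j\cap\Omega|\ge\delta,\qquad\Big|\{|u_k|>\eta\}\setminus\bigcup_jS_k^j\Big|\le\eta .
\]
Along a subsequence $J$ does not depend on $k$. Choose $R$ with $|\Omega\setminus B_R(0)|<\delta/2$ and apply Lemma~\ref{lem:local} for each $j$. We get a further subsequence that converges in $L^1(O)$, where $O$ is the union of the limit sets, and that satisfies $\limsup_k|\{|u_k|>\eta\}\setminus O|\le\eta$. Hence
\[
\limsup_{k,l\to\infty}|\{|u_k-u_l|>2\eta\}|\le2\eta .
\]
A diagonal subsequence, taken as $\eta\to0$, is Cauchy in measure. Being bounded in $L^{2^*}(\Omega)$, it converges in $L^p(\Omega)$.
\end{proof}

\begin{remark}
Let $\Omega$ be bounded and $2<p<2^*$. Consider the ground states of the problems $-\dv(\cof D^2\varphi\,\nabla u)=\lambda u^{p-1}$, $u\in H_0^1(\Omega)$, $\|u\|_p=1$, where $\varphi$ ranges over all admissible potentials. Their levels $\lambda=\E_\varphi(u)$ are bounded away from zero by \eqref{eq:Sob}. By Theorem~\ref{thm:compact} and density, those below any given level form a relatively compact subset of $L^p(\Omega)$.
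\end{remark}

At the critical exponent we have the analog of Solimini's cocompactness theorem \cite{Solimini}, on which the profile decomposition of \cite{ST} rests.

\begin{theorem}\label{thm:coco}
Let $u_k\in C_0^\infty(\R^N)$ and $\sup_kE_*(u_k)<\infty$. If $g_ku_k\rightharpoonup0$ in $L^{2^*}(\R^N)$ for every sequence $(g_k)$ of transformations \eqref{eq:group}, then $\|u_k\|_{2^*}\to0$.
\end{theorem}
\begin{proof}
Suppose not. We may assume that $\E_{\varphi_k}(u_k)\le1$ and $\inf_k\|u_k\|_{2^*}>0$. Sum \eqref{eq:conc} over $t=2^j$, $j\in\Z$, with $F=\{|u_k|>2t\}$. The left sides add up to at least $c\|u_k\|_{2^*}^{2^*}$, and the energies on the right add up to at most $1$. So there are $\delta>0$, $t_k>0$ and sections $S_k$ of height $C_0t_k^{-4/(N-2)}$ with
\[
t_k^{2^*}\,|\{|u_k|>2t_k\}\cap S_k|\ge\delta .
\]
These relations are preserved by \eqref{eq:group}, with $t_k$ multiplied by $|\det T|^{1/2^*}$. Choose $g_k$ so that $t_k$ becomes $1$ and the John ellipsoid of $S_k$ becomes a ball centered at the origin. By Lemma~\ref{lem:sections}, the transformed sections lie in a fixed ball. By Lemma~\ref{lem:local}, a subsequence of $(g_ku_k)$ converges in $L^1(S)$, and its limit has norm at least $2\delta$. This contradicts $g_ku_k\rightharpoonup0$.
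\end{proof}

\section{The planar case}
Let $N=2$ and let $\varphi$ be admissible. Following L.~Wang \cite{Wang}, we use the diffeomorphism $P(x)=(\xi,\eta)=(\partial_1\varphi(x),x_2)$ of $\R^2$, whose Jacobian is $\partial_1^2\varphi$. If $u=\tilde u\circ P$, a direct computation gives
\begin{equation}\label{eq:PL}
\E_\varphi(u)=\int\big((\det D^2\varphi)\circ P^{-1}\ \tilde u_\xi^2+\tilde u_\eta^2\big)\dd\xi\dd\eta\ge\|\nabla\tilde u\|_2^2 .
\end{equation}
Apply Moser's inequality \eqref{eq:Moser} to $\tilde u$, repeat with $x_1$ and $x_2$ interchanged, and add. Since $\Delta\varphi\ge2$, we obtain
\begin{equation}\label{eq:MTweight}
\int_{\{u\ne0\}}e^{4\pi u^2}\dd x\le C\int_{\{u\ne0\}}\Delta\varphi\dd x\qquad\text{if }u\in\Lip,\ \E_\varphi(u)\le1 .
\end{equation}
To remove the dependence of the right side on $\varphi$ we need a geometric lemma.

\begin{lemma}\label{lem:hull}
There is an absolute constant $\varepsilon_0>0$ with the following property. If $w\in\Lip$, $\E_\varphi(w)\le\varepsilon_0$ and $w=1$ on a connected open set $V$, then $|\conv V|\le C|\{w\ne0\}|$.
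\end{lemma}
\begin{proof}
By \eqref{eq:group} we may assume that a triangle of largest area with vertices $a_1,a_2,a_3\in\overline V$ is equilateral with side $1$. Then $V$ lies in an equilateral triangle with side $2$, and it suffices to show that $|\{w\ne0\}|\ge c$.

Let $D_i$ be the closed disc of radius $\frac1{10}$ about $a_i$. Follow a path in $V$ from $D_1$ until it first meets $D_2\cup D_3$. After relabeling, we have a path $\Gamma\subset V$ that joins $D_1$ to $D_2$ and avoids $D_3$. There is also a path $\Gamma'\subset V\cap B_{1/20}(a_3)$ whose endpoints are at distance at least $\frac1{40}$.

Consider the two directions that make the angle $\frac1{10}$ with the altitude from $a_3$. One of them makes an angle at least $\frac1{10}$ with the line through the endpoints of $\Gamma'$. Rotate so that this direction is horizontal. Since $\sin(\frac\pi6-\frac1{10})>\frac1{10}+\frac1{20}$, each horizontal line that meets $\Gamma'$ separates $D_1$ from $D_2$, and so it meets $\Gamma$. Consequently, for all $\eta$ in an interval of length $2\gamma\eqdef\frac1{40}\sin\frac1{10}$, the line $x_2=\eta$ contains a segment $I_\eta$ of length at least $\frac1{20}$ with both ends in $V$.

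Let the intervals $I$ and $J$ be the projections of $P(V)$ on the $\xi$- and $\eta$-axes, so that $|J|\le2$. The function $\zeta=1-\tilde w$ has a zero on every vertical and every horizontal cross-section of $I\times J$. With norms taken in $L^2(I\times J)$, this gives $\|\zeta\|\le2\|\zeta_\eta\|$ and then, by \eqref{eq:PL},
\[
\int_J\sup_{\xi\in I}\zeta^2\dd\eta\le2\|\zeta\|\,\|\zeta_\xi\|\le4\|\zeta_\eta\|\,\|\zeta_\xi\|\le2\varepsilon_0 .
\]
Take $\varepsilon_0=\gamma/2$. Then $\tilde w$ has no zero on $I\times\{\eta\}$, except for a set of $\eta\in J$ of measure at most $\gamma$. Since $\partial_1\varphi$ increases in $x_1$, we have $P(I_\eta)\subset I\times\{\eta\}$. By Fubini's theorem, $|\{w\ne0\}|\ge\gamma/20$.
\end{proof}

\begin{theorem}\label{thm:MT}
There is an absolute constant $C$ such that, for every admissible potential $\varphi$ on $\R^2$ and every $u\in\Lip$ with $\E_\varphi(u)\le1$,
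\begin{equation}\label{eq:MT}
\int_{\{u\ne0\}}e^{4\pi u^2}\dd x\le C\,|\{u\ne0\}| .
\end{equation}
Hence \eqref{eq:MT} holds whenever $E_*(u)\le1$. The exponent $4\pi$ cannot be increased.
\end{theorem}
\begin{proof}
We may assume that $u\ge0$ and $u\not\equiv0$. We split $u$ at a suitable level, as in Lam and Lu \cite{LL}. The function $t\mapsto\E(\min\{u/t,1\})$ is continuous and tends to $0$ as $t\to\infty$. It is unbounded as $t\to0$, because $\mathbf 1_{\{u>0\}}\notin H^1(\R^2)$. Given $\varepsilon>0$, we can therefore choose $t$ so that $w=\min\{u/t,1\}$ has $\E(w)=\varepsilon$. Then $\E((u-t)_+)\le1-\varepsilon t^2$. Put $z=(1-\varepsilon t^2)^{-1/2}(u-t)_+$, with $z=0$ if $\varepsilon t^2=1$. Using the Cauchy--Schwarz inequality for the second relation below, we have
\begin{equation}\label{eq:split}
\E(z)\le1,\qquad u^2\le z^2+1/\varepsilon,\qquad w=1\text{ on }\{z>0\}.
\end{equation}

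We first prove that
\begin{equation}\label{eq:MTconv}
\int_Ke^{4\pi u^2}\dd x\le C|K|,\qquad K=\conv\supp u .
\end{equation}
By \eqref{eq:group} we may assume that $K\subset B_1(0)$ and $|K|\ge c$. Take $\varepsilon=1$. Since $\dv(Qx)=\tr Q=\Delta\varphi$,
\[
\int w^2\Delta\varphi\dd x=-2\int w\,Q\nabla w\cdot x\dd x\le2\Big(\int w^2\Delta\varphi\dd x\Big)^{1/2}.
\]
So $\int_{\{z>0\}}\Delta\varphi\le4$. Now \eqref{eq:MTweight}, applied to $z$, and \eqref{eq:split} give \eqref{eq:MTconv}.

Next take $\varepsilon=\varepsilon_0$ in \eqref{eq:split}. Let $V_j$ be the components of $\{z>0\}$, and put $z_j=z\mathbf 1_{V_j}$ and $\theta_j=\E(z_j)$. Then $\sum_j\theta_j\le1$. By convexity of the exponential, by \eqref{eq:MTconv} for $\theta_j^{-1/2}z_j$, and by Lemma~\ref{lem:hull},
\[
\int\big(e^{4\pi z_j^2}-1\big)\dd x\le\theta_j\int\big(e^{4\pi z_j^2/\theta_j}-1\big)\dd x\le C\theta_j|\conv V_j|\le C\theta_j|\{u\ne0\}| .
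\]
Summing over $j$ and using \eqref{eq:split} proves \eqref{eq:MT}. If $E_*(u)\le1$, apply \eqref{eq:MT} to $(1-\delta)u$ and let $\delta\to0$. The exponent is optimal already for $\varphi=|x|^2/2$.
\end{proof}

\section{Open problems}
\begin{enumerate}
\item Our proof does not give the best constant in $\|u\|_{2^*}^2\le CE_*(u)$. Is it of order $1/N$, like the Aubin--Talenti constant? Is it attained by a pair $(\varphi,u)$, with $\varphi$ possibly singular?
\item Theorem~\ref{thm:coco} produces one profile. Is there a full profile decomposition for $E_*$, in which each profile has its own affine frame and its own limiting potential?
\item For a given potential, which measures $\nu$ satisfy $\|u\|_{L^q(\nu)}^2\le C\E_\varphi(u)$? Theorem~\ref{thm:main} settles the case $\nu=\mu$.
\item What is the counterpart of $E_*$ for the affine $L^p$ energies of \cite{LYZ} when $p\ne2$?
\end{enumerate}

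\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\textbf{1.} Let $a:\R^N\to\R$ be convex, with subdifferential $\partial a$. The slopes that belong to $\partial a(x)$ for more than one $x$ form a Lebesgue null set. The formula $\mu_a(F)=|\partial a(F)|$ defines a locally finite Borel measure, equal to $\det D^2a\dd x$ when $a\in C^2$. If convex functions $a_k$ converge to $a$ locally uniformly, then $\mu_{a_k}\to\mu_a$ when tested on continuous functions with compact support. See \cite[Chapter~1]{Gut}.

\medskip\noindent
\textbf{2.} Let $\varphi$ be a potential, $K$ a bounded convex set and $V\subset K$ open. If $z\in W^{2,N}_{\rm loc}(V)\cap C(\overline V)$ and $z\le0$ on $\partial V$, then
\begin{equation}\label{eq:ABP}
\sup_Vz\le C|K|^{1/N}\Big(\int_V|Lz|^N\dd\mu\Big)^{1/N}.
\end{equation}
This is the Aleksandrov maximum principle \cite[Theorem~9.1]{GT}, applied after a unimodular change of variables that makes $\operatorname{diam}K\le C|K|^{1/N}$.

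\medskip\noindent
\textbf{3.} Markov's inequality states that a polynomial $p$ of degree at most $N$ satisfies $\max_{[0,1]}|p'|\le2N^2\max_{[0,1]}|p|$.

\medskip\noindent
\textbf{4.} Moser's inequality \cite{Moser} states that, for $N=2$ and $u\in\Lip$ with $\|\nabla u\|_2\le1$,
\begin{equation}\label{eq:Moser}
\int_{\{u\ne0\}}e^{4\pi u^2}\dd x\le C|\{u\ne0\}|,
\end{equation}
and that this fails with any larger exponent.

\end{document}
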